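\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\trel}{T^+_{\rm rel}}
\newcommand{\tmix}{T^+_{\rm mix}}

\begin{document}
\title{Optimal Mixing of the Square Plaquette Model with Plus Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square plaquette model is a short range spin model whose Glauber dynamics is glassy at large inverse temperature $\beta$. Chleboun and Smith conjectured that, with plus boundary conditions on the critical length scale $L\approx e^{\beta/2}$, its mixing time is $e^{3.5\beta}$ up to powers of $\beta$. We prove the conjecture and show that no such powers occur. More generally, the mixing and relaxation times are both within absolute constant factors of $L^3e^{2\beta}$ whenever $\exp(\beta^{0.9})\le L\le ce^{\beta}$. In particular there is no cutoff, in contrast with periodic boundary conditions.
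\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the time that the square plaquette model (SPM) needs to reach equilibrium at low temperature. The model has $\pm1$ spins on $\Z^2$. It charges one unit of energy for each \emph{defect}, that is, for each unit square whose four spins have product $-1$. A spin flip toggles four defects. An isolated defect therefore cannot move without creating others, while two adjacent defects travel freely along a line. These effective constraints have made the SPM a standard model of glassy relaxation \cite{Gar,JBG}. Its static length scales were studied in \cite{CFMT}, and the smallest of them is the critical scale $L_c=\lfloor e^{\beta/2}\rfloor$. For recent work on the much slower triangular model, see \cite{BHM}.

Chleboun and Smith \cite[Theorem 3.1]{CS} proved that, with plus boundary conditions,
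\[
e^{3.5\beta}\lesssim\trel(L_c)\lesssim\beta^6e^{3.5\beta},\qquad e^{3.5\beta}\lesssim\tmix(L_c)\lesssim\beta^9e^{4\beta}.
\]
They conjectured that the lower bound on the mixing time is correct up to powers of $\beta$ \cite[Remark 3.3]{CS}. In \cite{CS2} they improved the upper bound to $\beta^{O(1)}e^{3.75\beta}$, which to our knowledge is the best published bound. They also proved cutoff for periodic boundary conditions.

Our main result is that both times are of order exactly $e^{3.5\beta}$. We obtain the order $L^3e^{2\beta}$ on every exponential length scale up to a small multiple of $e^\beta$ (see Theorem \ref{main}).

The relaxation time needs only a short canonical path argument. The mixing time needs two further ingredients. The first is that $j$ defects disappear at a rate which is \emph{superlinear} in $j$. This already proves the conjecture, with a loss of one factor of $\beta$. The second removes that factor. We extend functions from configurations with $j$ defects to configurations with more defects, at a cost polynomial in $j$. This allows us to estimate hitting times using a reference measure much flatter than the Gibbs measure.

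Our paths are built from the motion of defect pairs, as in \cite{CS}, and the test function for the lower bound is essentially the one used there. The extension is of Whitney type and uses random partitions in the spirit of Lee and Naor \cite{LN}. Coarse-graining defects by parity also appears in \cite{CFMT,BHM}. Hitting times are bounded by De Giorgi's level set iteration, which plays the role that the spectral profile \cite{GMT} plays in \cite{CS,CS2}.

\subsection{Guide to Paper}
Section \ref{notation} defines the model and explains the heuristics, and Section \ref{results} states the theorem. Section \ref{prelim} contains counting estimates. Section \ref{paths} uses canonical paths to prove the superlinear bound and an inequality for small sets. Section \ref{extension} constructs the extension. Section \ref{final} proves the theorem. Its upper bounds use Sections \ref{paths} and \ref{extension} only through Propositions \ref{super}, \ref{FK} and \ref{ext}.

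\section{Notation and background}\label{notation}

\subsection{Basic Conventions}
We write $[a:b]=\{a,\dots,b\}$. Distances in $\Z^2$ are in the supremum norm, and the sum of two sets of defects is their symmetric difference. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. For $j\ge2$,
\[
X\lesssim_jY\quad\text{means}\quad X\le j^CY .
\]
Throughout,
\[
n=L+1,\qquad q=e^{-\beta},\qquad \eps=qn,\qquad T_0=n^3q^{-2}.
\]

\subsection{Equilibrium Gibbs measure}
Let $\sigma\in\{-1,1\}^{\Z^2}$ equal $+1$ outside $[1:L]^2$. It has a defect at $x\in[0:L]^2$ if $\prod_{y\in\{0,1\}^2}\sigma_{x+y}=-1$. By \cite[Lemma 4.1]{CS}, the map from $\sigma$ to its set of defects is a bijection onto
\[
\Omega=\{\eta\subset[0:L]^2:\text{ every row and every column contains an even number of points of }\eta\}.
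\]
We work on $\Omega$. The all-plus state is $\emptyset$, and the Gibbs measure is $\pi(\eta)=\pi(\emptyset)q^{|\eta|}$.

\subsection{Finite volume Glauber dynamics}
Flipping the spin at $z\in[1:L]^2$ adds $\square_z=\{z_1-1,z_1\}\times\{z_2-1,z_2\}$ to $\eta$. As in \cite{CS}, this happens at rate $\min(1,q^{|\eta+\square_z|-|\eta|})$. We call $e=\{\eta,\eta+\square_z\}$ an \emph{edge}. Its \emph{height} is the larger of the sizes of its two endpoints. Let $\nabla_ef$ be the increment of $f$ along $e$. The Dirichlet form is
\[
\cD(f)=\pi(\emptyset)\sum_hq^hD_h(f),\qquad D_h(f)=\sum_{e\text{ of height }h}(\nabla_ef)^2 .
\]

\subsection{Measures of Mixing Rate}
Writing $P_t$ for the transition kernel, set
\[
\trel(L)=\sup_{f\text{ nonconstant}}\frac{\var_\pi(f)}{\cD(f)},\qquad
\tmix(L)=\inf\Big\{t:\max_\eta\|P_t(\eta,\cdot)-\pi\|_{\rm TV}<\tfrac14\Big\}.
\]
Testing against an eigenfunction gives the standard bound
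\begin{equation}\label{tv}
\max_\eta\|P_t(\eta,\cdot)-\pi\|_{\rm TV}\ge\tfrac12e^{-t/\trel(L)}.
\end{equation}

\subsection{Heuristics for Mixing with + Boundary}
This subsection is not used in the proofs. As explained in \cite{CS}, a side of a large rectangle of minus spins takes a step at rate about $q^2/L$. The rectangle thus collapses in time about $T_0$. If rectangles evolved independently, $j$ of them would survive for time $T_0\log j$.

They are not independent. When two occupied columns meet, they can trade defects. Two defects that are merely close in the plane can then enter the same column and annihilate. The annihilation rate is therefore superlinear in $j$, and the number of defects should come down from infinity in time $O(T_0)$.

An $L^2(\pi)$ estimate misses this, because it pays $\log(1/\eps)$ for each defect removed. On the critical scale that price is about $\beta/2$. We will replace the weight $\eps^j$ of $j$ defects by roughly $j^{-Cj}$, which lowers the price to $O(\log j)$.

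\section{Main Results}\label{results}

\begin{thm}[Mixing and Relaxation Times for Plus Boundary Conditions]\label{main}
There is an absolute constant $c>0$ such that, for $2\le L\le ce^\beta$,
\begin{equation}\label{main1}
\trel(L)\asymp L^3e^{2\beta},\qquad L^3e^{2\beta}\lesssim\tmix(L)\lesssim L^3e^{2\beta}\log(e^\beta/L).
\end{equation}
If in addition $L\ge\exp(\beta^{0.9})$, then
\begin{equation}\label{main2}
\tmix(L)\asymp L^3e^{2\beta}.
\end{equation}
In particular, $\trel(L_c)\asymp\tmix(L_c)\asymp e^{3.5\beta}$ as $\beta\to\infty$.
\end{thm}

\begin{remark}
In the range of \eqref{main2}, Inequality \eqref{tv} shows that the distance to equilibrium is bounded away from zero at every fixed multiple of the mixing time. Hence there is no cutoff.
\end{remark}

\begin{remark}
We expect \eqref{main2} to hold also for $2\le L<\exp(\beta^{0.9})$, but there we prove only \eqref{main1}. The lower bound on $L$ is needed to discard certain rare configurations in Lemma \ref{match}.
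\end{remark}

\section{Preliminary Calculations and Notation}\label{prelim}

The $j$th \emph{level} is $\Omega_j=\{\eta:|\eta|=j\}$. Level indices are always even, and $\Omega_2$ is empty. Put
\[
N_j(f)=n^{-j}\sum_{\Omega_j}f^2,\qquad E_j(f)=n^{3-j}D_{j+2}(f),\qquad \bar E_j=E_j+E_{j-2}+E_{j-4},
\]
where empty sums are zero. Let $\delta>0$ be a small absolute constant, fixed in Proposition \ref{super}. A sequence of \emph{weights} is a sequence $W$ with $W_0=1$ and $0<W_{j+2}\le\delta W_j$. It defines a measure and a quadratic form,
\[
\mu_W(\eta)=W_{|\eta|}\,n^{-|\eta|},\qquad\cE_W=\sum_jW_jE_j .
\]
We take $c$ in Theorem \ref{main} so small that $\eps^2\le\delta$. For $W_j=\eps^j$ we drop the subscript $W$, so that
\begin{equation}\label{norm}
\pi=\pi(\emptyset)\mu,\qquad T_0\cD=\pi(\emptyset)\cE .
\end{equation}

A word is \emph{even} if each letter occurs an even number of times. For even $d$, let $a_X(d)$ be the number of even words of length $d$ over an alphabet $X$. Then
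\begin{equation}\label{words}
a_X(d)\ge|X|^{d/2},\qquad a_X(d+2)\le(d+1)|X|\,a_X(d),
\end{equation}
where the second bound follows by deleting the last letter together with another copy of it. The two coordinates of an ordered list of the defects form even words. Hence
\begin{equation}\label{size}
|\Omega_j|\le\frac{((j-1)!!)^2n^j}{j!}\le n^j .
\end{equation}
In particular $\pi(\emptyset)=1-O(\eps^4)$, and $\mu_W(\Omega\setminus\{\emptyset\})\le1$ for all weights.

\begin{defn}[Rungs and Segments]
A \emph{strip} is a pair of adjacent columns, or of adjacent rows, of $[0:L]^2$. It consists of $n$ \emph{rungs}, each a pair of adjacent sites across the strip. A rung is \emph{single} if it contains one defect, and a \emph{dipole} if it contains two. A \emph{segment} is the union of two distinct rungs of one strip. Two configurations are \emph{near} if they differ by a sum of at most three segments.
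\end{defn}

Adding a segment amounts to flipping the spins between its rungs, and $\square_z$ is itself a segment. Each strip has an even number of single rungs. Adding rungs of a strip does not change which of its rungs are single.

For each edge $e$ of height $h$, flipping the spin at $z$, fix an endpoint $\eta\in\Omega_h$. Then $|\eta\cap\square_z|\ge2$. Call $e$ \emph{diagonal} if $\eta\cap\square_z$ consists of two opposite corners. Call it \emph{$B$-crowded} if $\eta$ has at least three defects within distance $B$ of $z$.

\begin{lemma}[Counting Edges]\label{edges}
To each edge $e$ of height $h$ we can assign $e^\circ\in\Omega_{h-2m}$, with $m\in\{1,2,3\}$, which is near both endpoints of $e$. Given $\xi\in\Omega_{h-2m}$ and $1\le B\le n$, the number of edges of height $h$ with $e^\circ=\xi$ is at most $h^C$ times the following:
\[
\begin{array}{l|cc}
&\text{all edges}&B\text{-crowded edges}\\\hline
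\text{not diagonal (then }m\le2)&n^{2m-1}&Bn^{2m-2}\\
\text{diagonal}&n^{2m-2}&Bn^{2m-3}\ \text{ if }m\ge2 .
\end{array}
\]
A non-diagonal edge with $m=2$, which we call \emph{free}, has an endpoint $e^\circ+I$ for a segment $I$ disjoint from $e^\circ$.
\end{lemma}

\begin{proof}
If $e$ is not diagonal, then $\eta\cap\square_z$ contains a dipole. By parity its strip has another nonempty rung $R$. We obtain $e^\circ$ by adding the segment formed by these two rungs.

Suppose instead that $\eta\cap\square_z=\{x,y\}$ is diagonal. Let $R$ be the rung of the vertical strip through $\square_z$ that contains some other defect in the column of $x$. Let $R'$ be the rung of the horizontal strip through $\square_z$ that contains some other defect in the row of $y$. The sets $\square_z,R,R'$ are disjoint, and $\{x,y\}+R+R'$ is a sum of two segments. We add it to obtain $e^\circ$.

In both cases $m-1$ is the number of dipoles among the chosen rungs $R,R'$. If such a rung is single, it contains a defect of $\xi$, so it has at most $4h$ possible positions. If it is a dipole, it has two free coordinates. In the diagonal case $R$ and $R'$ determine $z$. Otherwise $z$ has one more free coordinate. This gives the first column.

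If $e$ is crowded, a third defect within distance $B$ of $z$ either lies within distance $1$ of $\xi$ or lies in a dipole among $R,R'$. In each case listed, this confines one free coordinate to $O(hB)$ values once the others are chosen.
\end{proof}

\section{Construction and Analysis of Canonical Paths}\label{paths}

\subsection{Path Construction}
We use three kinds of \emph{moves}.
\begin{itemize}
\item A \emph{shift} adds a segment whose two rungs are single. Its \emph{span} is the number of single rungs from one to the other, inclusive.
\item A \emph{swap} interchanges two adjacent columns or two adjacent rows.
\item An \emph{absorption} adds a segment formed by a dipole and a nonempty rung, with only empty rungs between them.
\end{itemize}
Shifts and swaps preserve the level and displace each defect by at most $1$. Absorptions lower the level by $2$ or $4$, and every dipole can be absorbed. There are $O(j^2)$ nontrivial moves from $\eta\in\Omega_j$. Let $Q_j(f)$ be the sum of the squared increments of $f$ over all moves starting in $\Omega_j$.

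\begin{lemma}[Cost of Moves]\label{moves}
Swaps, absorptions and shifts of span at most $d$ contribute at most $Cd^2n^{j-2}\bar E_j(f)$ to $Q_j(f)$. In particular $Q_j\lesssim_jn^{j-2}\bar E_j$.
\end{lemma}

\begin{proof}
Consider vertical strips. Realize a shift by flipping its spins from bottom to top. Each intermediate state differs from the initial one by a single rung and one more rung, so its size is in $[j-2:j+2]$. The single rungs can be read off from any intermediate state. Hence an oriented edge is used by $O(d^2)$ shifts of span at most $d$.

A swap is the shift of the first two single rungs, followed by the shift of the next two, and so on. An oriented edge is thus used by $O(1)$ swaps. All these paths have length at most $n$. By Cauchy--Schwarz they contribute at most $Cd^2n(D_{j-2}+D_j+D_{j+2})$.

Realize an absorption by sliding the dipole. All edges used have height $j$, and each is used $O(n)$ times. The contribution is at most $Cn^2D_j=Cn^{j-3}E_{j-2}$.
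\end{proof}

The next two paths are also used with rows and columns interchanged.

\begin{defn}[Collapse]
Let $x,y$ be consecutive defects of a row, with $y$ at distance $r$ to the right of $x$. If $r>1$, the rung $\{x,x+(1,0)\}$ is single. Pair up the single rungs of its strip consecutively from the bottom, and perform the shift containing this rung. This moves $x$ to the right and leaves the rest of its row unchanged. After $r-1$ such steps, absorb the resulting dipole.
\end{defn}

These shifts have span $2$, and each can be undone if the position of the moving defect is known. So a move, together with the number of moves preceding it, determines the collapse up to $O(1)$ choices. Counting the possible final absorptions gives
\begin{equation}\label{pre}
\#\{\text{collapses of length}\le r\text{ from }\Omega_j\text{ to }\xi\}\lesssim
\begin{cases}rjn,&\xi\in\Omega_{j-2},\\ rn^3,&\xi\in\Omega_{j-4}.\end{cases}
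\end{equation}

\begin{defn}[Exchange]
Let $x,w$ be defects such that $x'=(w_1,x_2)$ and $w'=(x_1,w_2)$ are not defects, and let $r=|x_1-w_1|$. Carry the column of $x$ next to that of $w$ by $r-1$ swaps. Perform the shift containing these two defects. Then carry the column back by $r-1$ swaps. The net effect is to replace $x,w$ by $x',w'$.
\end{defn}

\subsection{Path Analysis: Superlinear Annihilation}
Let $\Pi_\rho(\eta)$ be the number of pairs of defects that are consecutive in a row or a column and lie within distance $\rho n$. Collapse each such pair. The paths have length at most $\rho n$, and each move is used $O(\rho n)$ times. By Lemma \ref{moves} and \eqref{pre},
\begin{equation}\label{pairs}
n^{-j}\sum_{\Omega_j}\Pi_\rho f^2\lesssim\rho^2\bar E_j(f)+\rho j\big(N_{j-2}(f)+N_{j-4}(f)\big).
\end{equation}
Since $\Pi_1\ge j/2$, this already gives an annihilation rate linear in $j$. Exchanges give more.

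\begin{prop}[Superlinear Annihilation]\label{super}
If $\delta$ is small enough, then for all weights $W$ and all $f$ with $f(\emptyset)=0$,
\[
\sum_jj^{11/7}W_jN_j(f)\lesssim\cE_W(f).
\]
\end{prop}

\begin{proof}
We show that, for $j\ge4$,
\begin{equation}\label{levelwise}
N_j\lesssim j^{-11/7}Y,\qquad\text{where }Y=\bar E_j+j^{11/7}(N_{j-2}+N_{j-4}).
\end{equation}
The proposition follows on multiplying by $j^{11/7}W_j$ and summing. Indeed, the terms $N_{j-2}$ and $N_{j-4}$ contribute at most $C\delta$ times the left side.

For $j<128$, use \eqref{pairs} with $\rho=1$. For $j\ge128$, put $\Delta=j^{2/7}$, $P=j^{4/7}$ and
\[
\rho_0=4/\Delta,\qquad\rho_1=16P/j,\qquad\rho_2=4/P .
\]
For $\rho\ge1/P$, the right side of \eqref{pairs} is at most $\rho^2Y$. Hence the configurations satisfying any one of
\[
\Pi_{\rho_0}\ge\frac j4,\qquad\Pi_{\rho_1}\ge\frac j{256\Delta},\qquad\Pi_{\rho_2}\ge\frac j{256P}
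\]
contribute $O(j^{-11/7}Y)$ to $N_j$. Let $\eta$ satisfy none of the three.

\emph{Choice of exchanges.} A column with $d>\Delta$ defects has at most $\Delta/4$ gaps longer than $\rho_0n$, so it contributes at least $d/2$ to $\Pi_{\rho_0}$. Thus at least $j/2$ defects lie in \emph{light} columns, meaning those with at most $\Delta$ defects. In particular $j\le2n\Delta$, and so $\rho_1n\ge\Delta$.

Group the light columns greedily from the left into \emph{bands} containing between $P$ and $2P$ defects, and discard the remainder. The bands depend only on the column sums, which exchanges preserve. There are at least $j/(8P)$ bands. At most $j/(16P)$ of them are wider than $\rho_1n$. At most $j/(256P)$ contain a vertical pair counted by $\Pi_{\rho_2}$. Call the others \emph{good}.

List the defects of a good band by height. At least $P/2$ of them, $x$, are followed by a defect $y$ with $y_2-x_2\le\rho_2n$. This $y$ is in another column, because the band is good. We obtain at least $j/64$ defects $x$ in all.

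Discard $x$ if the columns of $x$ and $y$ have defects in a common row. The column of $x$ then meets a pair counted by $\Pi_{\rho_1}$, so at most $2\Delta\Pi_{\rho_1}\le j/128$ defects are discarded. For each remaining $x$, exchange $x$ with a defect $w\ne y$ in the column of $y$, and call the result $\eta^x$. Summing over the configurations $\eta$ under consideration,
\begin{equation}\label{split}
j\sum_\eta f(\eta)^2\lesssim\sum_{\eta,x}f(\eta^x)^2+\sum_{\eta,x}\big(f(\eta)-f(\eta^x)\big)^2 .
\end{equation}

\emph{Endpoints.} In $\eta^x$, the defect $x'$ belongs to a pair counted by $\Pi_{\rho_2}$, and $w'$ is in the same band. So each $\xi$ equals $\eta^x$ for at most $4P\,\Pi_{\rho_2}(\xi)$ choices of $(\eta,x)$. By \eqref{pairs}, the first sum on the right of \eqref{split} is $O(n^jY/P)$.

\emph{Congestion.} A swap on the outward leg determines $(\eta,x)$ once we choose the initial position of the moving column and the defect $x$ in it. That is $O(\rho_1n\Delta)$ choices.

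A swap on the return leg likewise determines $\eta^x$ and $w'$ up to $O(\rho_1n\Delta)$ choices. The band was good in $\eta$, so in $\eta^x$ all its vertical pairs counted by $\Pi_{\rho_2}$ contain $x'$ or $w'$. There are at most four such pairs, which leaves $O(1)$ choices for $x'$.

The middle shift has span at most $2\Delta$ and is used $O(\rho_1n)$ times. Apply Cauchy--Schwarz to the two legs separately from the shift. By Lemma \ref{moves}, the last sum in \eqref{split} is at most
\[
C\big((\rho_1n)^2\Delta+\rho_1n\Delta^2\big)n^{j-2}\bar E_j\lesssim\rho_1^2\Delta\,n^jY .
\]
Both $1/P$ and $\rho_1^2\Delta$ are of order $j^{-4/7}$. This proves \eqref{levelwise}.
\end{proof}

\subsection{Path Analysis: Local Inequalities}
In this subsection the constants may grow with $j$, but only polynomially. Let $\ell(\eta)$ be the least distance between two defects of $\eta$.

\begin{lemma}[Hardy Inequality]\label{hardy}
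For $j\ge4$ there is a map $\eta\mapsto\eta^*$ from $\Omega_j$ to $\Omega_{j-2}\cup\Omega_{j-4}$ such that, for all $f$ and $\rho>0$,
\[
\sum_{\Omega_j}\frac{(f(\eta)-f(\eta^*))^2}{\ell(\eta)^2}\lesssim_jQ_j(f),\qquad
n^{-j}\sum_{\eta\in\Omega_j:\,\ell(\eta)\le\rho n}f(\eta^*)^2\lesssim_j\rho\big(N_{j-2}(f)+N_{j-4}(f)\big).
\]
\end{lemma}

\begin{proof}
If some closest pair of defects lies in one row or column, collapse it. Otherwise take a closest pair $x,y$. Their columns have no defects in a common row, so we may exchange $x$ with a defect $w\neq y$ in the column of $y$. This step is at most $j^2$-to-one. The column of $y$ now has a consecutive pair within distance $\ell(\eta)$, which we collapse. The second inequality follows from \eqref{pre}.

The path has at most three legs: outward including the shift, return, and collapse. Each has a parameter $r\le\ell(\eta)$. Index the increments $\nabla_t$ along a leg by the current distance $t\le r$ between the two columns, or the two defects, involved. By Cauchy--Schwarz,
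\[
\ell(\eta)^{-2}\Big(\sum_t\nabla_t\Big)^2\le2r^{-3/2}\sum_t\sqrt t\,\nabla_t^2 .
\]
A move and the current positions of the two defects involved determine $t$. Together with $r$, they determine $\eta$ up to $j^C$ choices. Since $\sum_{r\ge t}r^{-3/2}\sqrt t\le3$, the first inequality follows.
\end{proof}

A \emph{grid} is a pair of partitions of $[0:L]$ into intervals, one for each coordinate. It divides the square into \emph{boxes}. A configuration is \emph{spread} if no box contains two defects. Its \emph{cell} is then the set of spread configurations occupying the same boxes.

A cell $\cC$ is a product, over the intervals $X$ of both partitions, of the sets of even words of length $d_X$ over $X$. Here $d_X$ is the number of occupied boxes with side $X$. In particular $|\cC|=\prod_Xa_X(d_X)$. We write $\bar f(\eta)$ for the average of $f$ over the cell of $\eta$.

\begin{lemma}[Poincar\'e Inequality in Cells]\label{cells}
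If all intervals of the grid have length at most $b$, then
\[
\sum_{\eta\in\Omega_j\text{ spread}}\big(f(\eta)-\bar f(\eta)\big)^2\lesssim_jb^2Q_j(f).
\]
\end{lemma}

\begin{proof}
By tensorization of the variance it suffices to treat one factor, a uniform even word in $X^d$. Let $2k_a$ be the multiplicity of the letter $a$.

Given $k=(k_a)$, the word is a uniform rearrangement. Write each permutation as a product of at most $d$ transpositions. This bounds $\E\var(f\mid k)$ by $d^2$ times the sum, over transpositions of positions, of the mean squared increment. A nontrivial transposition is an exchange. It takes at most $2b$ moves, and each move is used by at most $j^Cb$ such exchanges.

For $\var\E(f\mid k)$, let each pair of positions carrying equal letters jump, at rate $1$, to a common uniformly chosen letter. These rates are symmetric. Under them $k$ is a mean-field zero-range process with rates $\binom{2k}2$, whose increments are at least $1$.

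This process has spectral gap at least $1$, by the standard tagged particle coupling (see e.g.\ \cite{HS}). Indeed, two copies differing in the position of one particle keep that form. Each extra particle jumps at rate at least $1$, so at rate $1$ we can send both to the same site. Lipschitz constants, and hence nonconstant eigenfunctions, therefore contract at rate at least $1$.

The function $\E(f\mid k)$ is the average of $f$ over permutations of positions, and this averaging does not increase the Dirichlet form. Thus $\var\E(f\mid k)$ is at most the Dirichlet form of $f$ for the pair jumps. Breaking each jump into unit steps costs a factor $O(b^2)$, and each unit step is a shift.
\end{proof}

\subsection{Final Bounds on Canonical Paths}
Let $C_0$ be a large absolute constant. For even $k\ge2$, call $A\subset\Omega$ \emph{$k$-small} if $|A\cap\Omega_j|\le k^{-C_0k}n^j$ for all $4\le j\le k$. Every set is $2$-small.

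\begin{prop}[Small Sets]\label{FK}
For all weights $W$, all $k$-small sets $A$ and all $f$ with $f(\emptyset)=0$,
\[
\mu_W(\one_Af^2)\lesssim k^{-11/7}\cE_W(f).
\]
\end{prop}

\begin{proof}
Proposition \ref{super} handles the levels $j>k$. Let $4\le j\le k$ and $b=\lfloor nk^{-C_1}\rfloor$, where $C_1$ is large and $C_0=C_1+2$. If $b=0$, then $A\cap\Omega_j$ is empty.

Otherwise take a grid whose intervals have lengths in $[b,2b]$. By \eqref{words}, every cell in $\Omega_j$ has at least $b^j$ elements. So $A$ occupies at most a fraction $k^{-2}$ of each cell. On spread configurations we use $f^2\le2(f-\bar f)^2+2\bar f^2$ and Lemma \ref{cells}. The others have $\ell\le2b$, and we use Lemma \ref{hardy}. Together with Lemma \ref{moves}, this gives
\[
N_j(\one_Af)\le k^C\frac bn\big(\bar E_j+N_{j-2}+N_{j-4}\big)(f)+2k^{-2}N_j(f).
\]
Take $C_1\ge C+2$, multiply by $W_j$, sum, and apply Proposition \ref{super}.
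\end{proof}

\section{Construction and Analysis of the Extension}\label{extension}

Let $V_i$ be the space of functions that vanish on all levels below $i$ and are constant along all edges of height at most $i$. These spaces decrease with $i$, and $V_2=\{f:f(\emptyset)=0\}$. Set
\[
\kappa=\exp\big(-(\log n)^{1.99}\big).
\]

\begin{prop}[Extension]\label{ext}
Let $n$ exceed a large absolute constant, and let $2\le i\le(\log n)^2$. For every $f\in V_i$ there is a function $g$ with $f-g\in V_{i+2}$, $\|g\|_\infty\le(\log n)^3\|f\|_\infty$ and
\[
E_j(g)\le i^{C(j-i)}\big(E_i(f)+\kappa\|f\|_\infty^2\big)\qquad\text{for all }j>i .
\]
\end{prop}

For the rest of the section fix $i$ and $f$, and put
\[
Z=n^{i-2}E_i(f)=nD_{i+2}(f),\qquad Z'=Z+n^{i-2}\kappa\|f\|_\infty^2 .
\]
The required energy bound is
\begin{equation}\label{goal}
D_h(g)\le i^{C(h-i)}n^{h-i-3}Z'\qquad(h\ge i+4).
\end{equation}
We first build a slowly varying function $v$ that approximates $f$ on $\Omega_i$. We then correct it on three levels.

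\subsection{Separation of Scales}
Let $M=100i$. The letters $B$ and $t$ will denote powers of two that are at least $128$. Define
\[
f_B(\eta)=\Big(1-\Big|\log_2\frac{\ell(\eta)}{8MB}\Big|\Big)_+f(\eta)\quad\text{on }\Omega_i,\qquad f_B=0\quad\text{elsewhere}.
\]
Then $f_B$ is supported on $4MB<\ell<16MB$. On $\Omega_i$ we have $\sum_Bf_B=f$ wherever $\ell\ge1024M$. We only consider $B$ with $f_B\not\equiv0$, so $B\le n$. If $i=2$ there are none.

Since $f\in V_i$, Lemmas \ref{moves} and \ref{hardy} give
\begin{equation}\label{hardy2}
Q_i(f)+\sum_{\Omega_i}\ell^{-2}f^2\lesssim_iZ .
\end{equation}
A shift or swap changes $\ell$ by at most $2$. It therefore changes $O(1)$ of the cutoff factors, each by $O(1/\ell)$. An absorption ends where $f$ and all $f_B$ vanish. Hence
\begin{equation}\label{whitney}
\sum_BZ_B\lesssim_iZ,\qquad\text{where }Z_B=Q_i(f_B)+B^{-2}\sum_{\Omega_i}f_B^2 .
\end{equation}

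\subsection{A Slowly Varying Extension}
Fix $B$, and let $\cS=\{\xi\in\Omega_i:\ell(\xi)\ge MB\}$.

\begin{lemma}[Extension on One Scale]\label{smooth}
There are functions $v_B$ and $G_B\ge0$ on $\Omega$, with $\|v_B\|_\infty\lesssim(\log n)\|f\|_\infty$, having the following properties.
\begin{enumerate}
\item[(a)] If $\eta_1,\eta_2$ are near $\eta$, then $|v_B(\eta_1)-v_B(\eta_2)|\lesssim G_B(\eta)$. If $\{\eta_1,\eta_2\}$ is an edge, the bound improves to $G_B(\eta)/B$, and the difference is zero unless the edge is $B$-crowded.
\item[(b)] If $|\eta|\le i$ and $\eta\notin\cS$, then $G_B(\eta)=0$ and $v_B=0$ near $\eta$.
\item[(c)] If $v_B(\eta)\ne0$, then two defects of $\eta$ are at a distance in $[MB,20MB]$.
\item[(d)] We have $\sum_{\Omega_i}\big(G_B^2+(f_B-v_B)^2\big)\lesssim_iZ_B$ and, for $j>i$,
\[
\sum_{\Omega_j}G_B^2\le i^{C(j-i)}Bn^{j-i-1}Z_B .
\]
\end{enumerate}
\end{lemma}

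\begin{proof}
\textbf{Step 1: distances.} For $t\le B$, let $s=s(t)$ be the power of two in $[\sqrt{tB},2\sqrt{tB})$. Choose $\theta$ uniformly in $(\Z/B\Z)^2$. Tile $\Z^2$ in three ways, by rectangles of sizes $t\times B$, $B\times t$ and $s\times s$, each time with a lower left corner at $\theta$. Define
\[
d_t(\eta,\xi)=\mathbb P_\theta\big(\text{some tile contains an odd number of points of }\eta+\xi\big).
\]
This is a pseudometric, and it is nonincreasing in $t$. A segment has an odd tile only if a tile boundary runs along the middle of its strip. The set $\square_z$ has an odd tile only if $z$ is the lower left corner of a tile. Thus, for every segment $I$,
\begin{equation}\label{lip}
d_t(\eta,\eta+I)\le\frac1t,\qquad d_t(\eta,\eta+\square_z)\le\frac3{tB}.
\end{equation}

Suppose that $\xi\in\cS$ and $d_t(\eta,\xi)<1$. For some $\theta$, every tile then has the same parity in $\eta$ and in $\xi$. No tile contains two defects of $\xi$. This implies:
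\begin{itemize}
\item[(M)] Every $x\in\xi$ has defects $x',x''\in\eta$ within distance $B$, with $|x'_1-x_1|<t$ and $|x''_2-x_2|<t$. In particular $|\eta|\ge i$. If $|\eta|=i$, then $x'=x''$ is within distance $t$ of $x$. If $|\eta|>i$, then two defects of $\eta$ are at distance less than $s$.
\end{itemize}

Next, $d_t(\cdot,\xi)$ is constant along an edge that is not $B$-crowded, for every $\xi\in\cS$. Indeed, if the flipped site $z$ is not a lower left corner, no parity changes. If it is, then at either endpoint exactly two of the four surrounding tiles are odd, while at most one of them meets $\xi$. The event defining $d_t$ then occurs for both endpoints.

\textbf{Step 2: definition of $v_B$.} A \emph{chart} $\alpha$ of scale $t$ is a translate of the partition of $\Z^2$ into squares of side $Mt$. It induces a grid in which every $\xi\in\cS$ is spread. Let $\bar f_\alpha(\xi)$ be the average of $f_B$ over the cell of $\xi$. Then
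\begin{equation}\label{supp}
\bar f_\alpha(\xi)\ne0\quad\Longrightarrow\quad2MB\le\ell(\xi)\le18MB .
\end{equation}
Say that $\xi$ has \emph{margin} $r$ in $\alpha$ if the $r$-neighbourhood of each defect lies in one square. Let $\cS_\alpha$ be the set of $\xi\in\cS$ with margin $4t$. For a uniformly random chart, a given $\xi\in\cS$ belongs to $\cS_\alpha$ with probability at least $1-16i/M>1/2$. Put
\[
\phi_\alpha(\eta)=\big(\tfrac14-d_t(\eta,\cS_\alpha)\big)_+,\qquad
\psi_t(\eta)=\min\big(1,(2-16\,d_t(\eta,\cS))_+\big).
\]
If $\phi_\alpha(\eta)>0$, set $\hat f_\alpha(\eta)=\bar f_\alpha(\xi)$ for any $\xi\in\cS_\alpha$ with $d_t(\eta,\xi)<1/4$. By (M), all such $\xi$ lie in one cell. Averaging over the charts of scale $t$, define
\[
F_t=\frac{\E_\alpha[\phi_\alpha\hat f_\alpha]}{\E_\alpha[\phi_\alpha]},\qquad F_{2B}=0,\qquad
v_B=\sum_{128\le t\le B}\psi_t\,(F_t-F_{2t}).
\]
Where $d_t(\cdot,\cS)\le3/16$, the denominators of $F_t$ and $F_{2t}$ are at least $1/32$. This region contains the support of $\psi_t$, so $v_B$ is well defined. The bound on $\|v_B\|_\infty$ is clear.

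Property (c) follows from \eqref{supp} and (M). For the statement about $v_B$ in (b), suppose that $v_B\neq0$ somewhere near $\eta$, with $|\eta|\le i$. Then $d_t(\eta,\xi)<1$ for some $t$ and some $\xi$ with $\ell(\xi)\ge2MB$, and (M) forces $\eta\in\cS$. Finally, $v_B$ depends only on the distances to elements of $\cS$, so it is constant along edges that are not $B$-crowded.

\textbf{Step 3: increments.} Introduce one dummy chart of scale $2B$, with $\bar f_\alpha=0$ and no boundaries. If $d_t(\eta,\cS)\le3/16$, fix a closest point $\xi\in\cS$ and set
\[
H_t(\eta)^2=\E_{\alpha,\alpha'}\Big[\one\{\xi\text{ has margin }t\text{ in }\alpha\text{ and }\alpha'\}\big(\bar f_\alpha(\xi)-\bar f_{\alpha'}(\xi)\big)^2\Big].
\]
Here $\alpha,\alpha'$ are independent uniform charts, each of scale $t$ or $2t$ with equal probability. Otherwise set $H_t(\eta)=0$.

Let $\eta_1,\eta_2$ be near $\eta$, and suppose that $\psi_t$ is nonzero at one of them. By \eqref{lip}, all three configurations are within $3/16$ of $\cS$. Let $\alpha$ have scale $t'\in\{t,2t\}$. If $\phi_\alpha(\eta_l)>0$, then (M) shows that $\xi$ has margin $t$ in $\alpha$ and that $\hat f_\alpha(\eta_l)=\bar f_\alpha(\xi)$.

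Hence $F_{t'}(\eta_l)=\E_\alpha[p_l(\alpha)\bar f_\alpha(\xi)]$, for probability densities $p_l\le8$ supported on charts in which $\xi$ has margin $t$. They satisfy $|p_1-p_2|\lesssim d_t(\eta_1,\eta_2)$. Since
\[
F_{t'}(\eta_1)-F_{t'}(\eta_2)=\E_{\alpha,\alpha'}\big[(p_1-p_2)(\alpha)\,p_1(\alpha')\,(\bar f_\alpha(\xi)-\bar f_{\alpha'}(\xi))\big],
\]
with both charts of scale $t'$, this difference is $O(d_t(\eta_1,\eta_2)H_t(\eta))$. Similarly $|F_t-F_{2t}|(\eta_l)\lesssim H_t(\eta)$. So the increment of $\psi_t(F_t-F_{2t})$ is $O(d_t(\eta_1,\eta_2)H_t(\eta))$.

If $\eta\in\cS$, then every $\psi_t$ equals $1$ near $\eta$, so $v_B=F_{128}$ there. By \eqref{lip}, properties (a) and (b) hold with
\[
G_B=\sum_t\frac{H_t}t\ \text{ on levels above }i,\qquad G_B=H_{128}\ \text{ on }\cS,\qquad G_B=0\ \text{ elsewhere}.
\]

\textbf{Step 4: counting.} Fix charts $\alpha,\alpha'$ of scale $t$ or $2t$, not both dummy. Let $\cC\subset\Omega_i$ be a cell of their common refinement that meets $\cS$. Consider the $\eta\in\Omega_j$ such that $d_t(\eta,\xi)<1$ for some $\xi\in\cC\cap\cS$ with margin $t$ in both charts. If $j=i$, they belong to $\cC$ by (M). We claim that, for $k=j-i>0$, their number is at most
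\begin{equation}\label{count}
i^{Ck}\,s\,n^{k-1}|\cC| .
\end{equation}

Number the occupied boxes of $\cC$ from $1$ to $i$. Give the defect $x'$ of (M) the number of the box of $x$. Give the other defects of $\eta$ the \emph{extra} labels $i+1,\dots,j$, in any of $k!$ ways. Obtain a second labelling by interchanging the labels of $x'$ and $x''$ for each $x$. Every nontrivial interchange involves an extra label, so there are at most $(i+1)^k$ possible relabellings.

Record the first coordinates in the first labelling, and the second coordinates in the second labelling. This gives two even words, whose first $i$ letters lie in intervals prescribed by $\cC$. Together with the relabelling, they determine the labelled configuration.

Consider one of these words. Each interval $X$ receives an even number $k_X$ of extra letters, and \eqref{words} gives
\[
a_X(d_X+k_X)\le a_X(d_X)\,(k_X-1)!!\,\big((i+1)|X|\big)^{k_X/2}.
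\]
Interpret $(k_X-1)!!$ as the number of pairings of the extra positions assigned to $X$. The number of words is then at most
\begin{equation}\label{wordsum}
(i+1)^{k/2}\prod_Xa_X(d_X)\sum_{\text{pairings}}\ \sum_{X_1,\dots,X_{k/2}}\ \prod_l|X_l|
=(k-1)!!\,\big((i+1)n\big)^{k/2}\prod_Xa_X(d_X).
\end{equation}
Here the pairings are of all $k$ extra positions, and $X_l$ is the interval of the $l$th pair.

By (M), one of the two words contains two \emph{different} letters at distance less than $s$, at least one of them in an extra position. If their intervals contain none of the first $i$ letters, then they contain at least four extra letters, because the word is even. So in every case some $X_l$ is within distance $s$ of a prescribed interval or of another $X_{l'}$. The intervals within distance $s$ of a given one have total length $O(Ms)$. For this word, \eqref{wordsum} therefore improves by a factor $Cj^2Ms/n$.

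Multiply the two counts and the number of relabellings, and divide by $k!\ge((k-1)!!)^2$. This proves \eqref{count}.

The functions $\bar f_\alpha,\bar f_{\alpha'}$ are constant on $\cC$. Comparing each with $f_B$ and using Lemma \ref{cells},
\[
\sum_\cC|\cC|(\bar f_\alpha-\bar f_{\alpha'})^2\lesssim_it^2Z_B .
\]
For the dummy chart we have $t=B$, and we use the second term of $Z_B$ instead. Consequently
\[
\sum_{\Omega_i}H_t^2\lesssim_it^2Z_B,\qquad\sum_{\Omega_j}H_t^2\le i^{Ck}\sqrt{tB}\,n^{k-1}t^2Z_B\quad(j>i).
\]
Since $\sum_{t\le B}(tB)^{1/4}\lesssim\sqrt B$, Minkowski's inequality gives the bounds on $G_B$ in (d).

Finally, $f_B=v_B=0$ on $\Omega_i\setminus\cS$. On $\cS$ we have $(f_B-v_B)^2\lesssim\E_\alpha(f_B-\bar f_\alpha)^2$, with $\alpha$ of scale $128$. Lemma \ref{cells} completes the proof of (d).
\end{proof}

Put $v=\sum_Bv_B$, so that $\|v\|_\infty\lesssim(\log n)^2\|f\|_\infty$. By (c), only $O(h^2)$ terms are nonzero on an edge of height $h$. We claim that, for $h\ge i+4$,
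\begin{equation}\label{venergy}
\sideset{}{'}\sum_{e\text{ of height }h}(\nabla_ev)^2\le i^{C(h-i)}n^{h-i-3}Z,
\end{equation}
where the prime omits the free edges when $h=i+4$.

To see this, apply (a) with $\eta=e^\circ\in\Omega_{h-2m}$, and use Lemma \ref{edges} and (d). Up to factors $i^{C(h-i)}$, the edges with $h-2m>i$ contribute
\[
B^{-2}\cdot Bn^{2m-2}\cdot Bn^{h-2m-i-1}Z_B=n^{h-i-3}Z_B
\]
to the energy of $v_B$. The retained edges with $h-2m=i$ are diagonal with $m\ge2$. They contribute $B^{-2}\cdot Bn^{2m-3}Z_B\le n^{h-i-3}Z_B$. Those with $h-2m<i$ contribute nothing. Now \eqref{whitney} gives \eqref{venergy}.

For $|\xi|\le i$, define $G(\xi)\ge0$ by $G(\xi)^2=(f-v)(\xi)^2+\sum_BG_B(\xi)^2$. By \eqref{hardy2}, \eqref{whitney} and Lemma \ref{smooth},
\begin{equation}\label{close}
\sum_{\Omega_i}G^2\lesssim_iZ,\qquad|v(\eta)-f(\xi)|\lesssim_iG(\xi)\quad\text{whenever }\eta\text{ is near }\xi .
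\end{equation}
If $|\xi|<i$, or if $\xi\in\Omega_i$ has a dipole, then $f(\xi)=G(\xi)=0$. In the second case this is because $\xi\notin\cS$ and the dipole can be absorbed along edges of height $i$.

\subsection{Exact Matching}
Write $g=v+\zeta$. We set $g=f$ on levels up to $i$, and we now define $g$ on $\Omega_{i+2}$.

An edge of height $i+2$ at a dipole-free state of $\Omega_{i+2}$ is diagonal. A \emph{cluster} is a connected component of the dipole-free states of $\Omega_{i+2}$ under these edges. An \emph{exit} of a cluster is a state with a dipole that is joined to the cluster by such an edge.

Set $g=f$ on the states with a dipole and on the clusters that have an exit. On each remaining cluster let $g-f$ be constant, chosen so that $\zeta=0$ at one state. Then $f-g$ is constant along all edges of height at most $i+2$. Thus $f-g\in V_{i+2}$, however $g$ is defined on higher levels.

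\begin{lemma}[Size of the Correction]\label{match}
We have $\sum_{\Omega_{i+2}}\zeta^2\lesssim_inZ'$.
\end{lemma}

\begin{proof}
\emph{States with a dipole.} Let $\eta^-$ be the result of an absorption from $\eta$. By \eqref{close},
\[
|\zeta(\eta)|\lesssim_i|f(\eta)-f(\eta^-)|+G(\eta^-).
\]
The sliding path has length at most $n$, and each edge is used $O(n)$ times. Each $\eta^-\in\Omega_i$ arises $O(in)$ times. So these states contribute $\lesssim_in^2D_{i+2}(f)+nZ=2nZ$.

In an exit, every dipole contains one defect of a diagonal pair, so it is within distance $1$ of a third defect. That defect does not move before the last step of the slide. Both multiplicities therefore drop to $i^C$, and
\begin{equation}\label{exits}
\sum_{\text{exits}}\zeta^2\lesssim_iZ .
\end{equation}

\emph{Small clusters.} On the edges of height $i+2$ that touch clusters, $\nabla\zeta=\nabla f-\nabla v$. These edges are diagonal. By Lemma \ref{edges} and \eqref{close}, the sum of $(\nabla\zeta)^2$ over all of them is $\lesssim_iZ$.

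For a cluster $\Gamma$, let $\eta_\Gamma$ be an exit or, if there is none, the state at which $\zeta=0$. Then
\[
\sum_\Gamma\zeta^2\le2|\Gamma|\,\zeta(\eta_\Gamma)^2+2|\Gamma|^2\sum_{e}(\nabla_e\zeta)^2 ,
\]
where $e$ runs over the edges of height $i+2$ touching $\Gamma$. Each exit serves $O(i)$ clusters. By \eqref{exits}, the clusters with $|\Gamma|\le\sqrt n$ contribute $\lesssim_inZ$.

\emph{Large clusters.} Put $j=i+2$. Diagonal flips preserve all row and column sums. Call an occupied column \emph{tight} if it is adjacent to another occupied column. Only defects in tight columns can move, and they stay among at most $j^2$ sites. If there are $p$ such defects, then $|\Gamma|\le j^{2p}$. Hence $|\Gamma|>\sqrt n$ forces $p\ge\log n/(4\log j)$.

We count these states as in \eqref{size}. Describe the word of first coordinates by a pairing of its positions and $j/2$ letters. At least $p/2$ of these letters are at distance exactly $1$ from another. So the graph of this relation contains a forest with $\nu=\lceil\log n/(16\log j)\rceil$ edges. There are at most $(j/2)^{2\nu}$ such forests. For independent uniform letters, each is present with probability at most $(2/n)^\nu$. The number of states in large clusters is therefore at most
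\[
n^j(j^2/n)^\nu\le n^j\exp\big(-c(\log n)^2/\log\log n\big).
\]
Since $|\zeta|\lesssim(\log n)^2\|f\|_\infty$, they contribute at most $n^{i-1}\kappa\|f\|_\infty^2\le nZ'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
It remains to deal with the free edges omitted from \eqref{venergy}. Let $\cT\subset\Omega_{i+4}$ consist of the states $\xi+I$, where $\xi\in\Omega_i$ has no dipole and $I$ is a segment at distance more than $1$ from $\xi$. This representation is unique, since $I$ is the set of defects lying in dipoles.

Set $g(\xi+I)=f(\xi)$ on $\cT$, and set $g=v$ at all other states above level $i+2$. The bound on $\|g\|_\infty$ is clear. By \eqref{close},
\begin{equation}\label{Tsum}
\sum_\cT\zeta^2\lesssim_in^3Z .
\end{equation}
The identity $g(\xi+I)=f(\xi)$ also holds if $\xi\in\Omega_i$ has a dipole and $I$ is at distance more than $1$ from it. Indeed, $\xi+I\notin\cT$ in that case, and both sides vanish.

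Call an edge of height $i+4$ \emph{idle} if it has an endpoint $\xi+I\in\cT$ with $I$ at distance more than $2$ from $\xi$. Such an edge either moves one rung of $I$ by one step, possibly erasing $I$, or changes $\xi$ along a diagonal edge of height $i$. In both cases $\nabla g=0$.

On the other edges of height $i+4$ we bound $\nabla v$ and the values of $\zeta$ separately. Consider a non-idle edge that is free with $e^\circ=\xi$, or that has an endpoint $\xi\in\Omega_i$ or $\xi+I\in\cT$. Either $G(\xi)=0$, or the segment involved is within distance $2$ of $\xi$. The latter leaves at most $i^Cn$ edges for each $\xi$. By \eqref{close}, the omitted values of $(\nabla v)^2$ and the values of $\zeta^2$ on $\Omega_i\cup\cT$ contribute $\lesssim_inZ$. Each state of $\Omega_{i+2}$ meets $O(i)$ edges of height $i+4$. With \eqref{venergy} and Lemma \ref{match}, this proves \eqref{goal} for $h=i+4$.

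Each state of $\Omega_{i+2}$ meets at most $n^2$ edges of height $i+6$. Each state of $\cT$ meets $O(i)$ edges of height $i+6$ and at most $n^2$ of height $i+8$. No other edge of height above $i+4$ meets the support of $\zeta$. Thus \eqref{venergy}, Lemma \ref{match} and \eqref{Tsum} give \eqref{goal} for $h\ge i+6$.
\end{proof}

\section{Analysis of All-Plus Boundary Condition: Proof of Theorem \ref{main}}\label{final}

\subsection{Upper Bounds}
By \eqref{norm} and Proposition \ref{super},
\[
\var_\pi(f)\le\pi\big((f-f(\emptyset))^2\big)\lesssim T_0\cD(f).
\]
Hence $\trel(L)\lesssim T_0$.

Let $\tau$ be the hitting time of $\emptyset$ for the process $(X_t)$, and put
\[
U_A(\eta)=T_0^{-1}\,\E_\eta\int_0^\tau\one_A(X_t)\,dt,\qquad U=U_\Omega .
\]
By reversibility $P_t(\emptyset,\emptyset)\ge\pi(\emptyset)$, and so $P_t(\eta,\emptyset)\ge\pi(\emptyset)\,\mathbb P_\eta(\tau\le t)$. Since $\pi(\emptyset)$ is close to $1$, Markov's inequality gives
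\begin{equation}\label{hit}
\tmix(L)\lesssim T_0\|U\|_\infty .
\end{equation}
The function $U_A$ vanishes at $\emptyset$ and solves
\begin{equation}\label{weak}
\cE(U_A,\varphi)=\mu(\one_A\varphi)\qquad\text{whenever }\varphi(\emptyset)=0 .
\end{equation}

\begin{lemma}[Level Sets]\label{DG}
Let $W$ be weights, let $s\ge0$, and let $A=\{U>s\}$ be $k$-small. Suppose that $\mu_W(A)\le a$ and
\begin{equation}\label{energy}
\cE_W(U_A)\lesssim ak^{-11/7}.
\end{equation}
Then $\mu_W(U>s+Ck^{-11/7})\le a/e$. For $W_j=\eps^j$, hypothesis \eqref{energy} is automatic.
\end{lemma}

\begin{proof}
The strong Markov property at the exit time of $A$ gives $U\le s+U_A$. For $\lambda>0$, Proposition \ref{FK} now gives
\[
\lambda^2\mu_W(U>s+\lambda)\le\mu_W(\one_AU_A^2)\lesssim ak^{-22/7}.
\]
For the last claim, \eqref{weak} and Proposition \ref{FK} give $\cE(U_A)^2\le a\,\mu(\one_AU_A^2)\lesssim ak^{-11/7}\cE(U_A)$.
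\end{proof}

Put $r_k(W)=C_0k\log k+\log(1/W_k)$. Every set of $\mu_W$-measure at most $e^{-r_k(W)}$ is $k$-small. Let $\gamma=\log(1/\eps)$, so that $1\le\gamma\le\beta$.

Suppose that $\{U>s\}$ is $J$-small. Apply Lemma \ref{DG} repeatedly with $W_j=\eps^j$ and $a=e^{-r}$, for $r=0,1,\dots$. At step $r$ take $k$ to be the largest even integer with $r_k\le r$, or $J$ if that is larger. We have $r_{J+2}\lesssim J(\log J+\gamma)$ and $r_{k+2}-r_k\lesssim\log k+\gamma$. Adding up the increments gives
\begin{equation}\label{tail}
\|U\|_\infty\le s+C(\log J+\gamma)J^{-4/7}.
\end{equation}
Taking $s=0$ and $J=2$ gives $\|U\|_\infty\lesssim\gamma$. By \eqref{hit}, this proves the upper bound in \eqref{main1}.

Now assume that $L\ge\exp(\beta^{0.9})$. For \eqref{main2} we may assume that $\gamma$ exceeds a large absolute constant. Since $\gamma\le(\log n)^{10/9}$, so does $n$. Set
\[
J=2\lceil\gamma^{7/4}\rceil\le4(\log n)^{35/18}.
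\]
By \eqref{hit} and \eqref{tail}, it suffices to show that $\{U>s\}$ is $J$-small for some $s=O(1)$. We use the weights given by
\[
W_{j+2}=(j+4)^{-K}W_j\quad(j<J),\qquad W_{j+2}=\eps^2W_j\quad(j\ge J),
\]
where $K$ is a large absolute constant. For large $\gamma$ we have $\eps^2\le(J+4)^{-K}$. Hence $w_j=W_j\eps^{-j}$ is nondecreasing, and it is constant for $j\ge J$.

\begin{lemma}[Change of Weights]\label{transfer}
For these weights and every $k$-small set $A$,
\[
\cE_W(U_A)\lesssim k^{-11/7}\mu_W(A)+\kappa',\qquad\text{where }\kappa'=\kappa\,(2\log^3n)^J\|U\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $f_2=U_A\in V_2$. For $i<J$, let $g_i$ be the extension of $f_i$ given by Proposition \ref{ext}, and put $f_{i+2}=f_i-g_i$. Finally put $g_J=f_J$. Then $U_A=\sum_{i\le J}g_i$ and $g_i\in V_i$. Also $E_i(g_i)=E_i(f_i)$ and $\kappa\|f_i\|_\infty^2\le\kappa'$. Note that $E_j(g_i)=0$ for $i>j$.

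For $j\ge2$ put $j'=\min(j,J)$, and define
\[
a_j=E_j(g_{j'})^{1/2},\qquad b_j=\sum_{i<j'}E_j(g_i)^{1/2},\qquad
\mathbf a^2=\sum_jW_ja_j^2,\qquad\mathbf b^2=\sum_jW_jb_j^2 .
\]
For $i<j'$ we have $W_j/W_i\le(i+4)^{-K(j-i)/2}$. If $K$ is large, Proposition \ref{ext} therefore gives
\[
\sqrt{W_j}\,b_j\le\sum_{i<j'}10^{i-j}\sqrt{W_i}\,\big(a_i+\sqrt{\kappa'}\big).
\]
The indices are even and $\sum_{i\ge2}W_i\le1$. Young's convolution inequality yields $\mathbf b\le(\mathbf a+\sqrt{\kappa'})/99$.

We use the test function $\varphi=\sum_iw_ig_i$ in \eqref{weak}. Since $w_i\le w_{j'}=W_j\eps^{-j}$ for $i\le j'$, Cauchy--Schwarz gives
\[
\eps^jE_j(U_A,\varphi)\ge W_j(a_j^2-2a_jb_j-b_j^2).
\]
Summing over $j$,
\begin{equation}\label{coercive}
\cE(U_A,\varphi)\ge\mathbf a^2-2\mathbf a\mathbf b-\mathbf b^2\ge\tfrac12\mathbf a^2-C\kappa'.
\end{equation}

Let $\Psi=\sum_i|g_i|$. Both $\cE_W(\Psi)$ and $\cE_W(U_A)$ are at most $(\mathbf a+\mathbf b)^2\lesssim\mathbf a^2+\kappa'$. On $\Omega_j$, only the $g_i$ with $i\le j$ are nonzero, so $|\varphi|\le w_j\Psi$ there. By Proposition \ref{FK},
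\[
\mu(\one_A\varphi)\le\mu_W(\one_A\Psi)\lesssim\big(k^{-11/7}\mu_W(A)\,(\mathbf a^2+\kappa')\big)^{1/2}.
\]
Together with \eqref{weak} and \eqref{coercive}, this gives $\mathbf a^2\lesssim k^{-11/7}\mu_W(A)+\kappa'$.
\end{proof}

We have $r_J(W)\lesssim J\log J$, $\|U\|_\infty\lesssim\gamma$ and $35/18<1.99$. Hence $\kappa'\le J^{-2}e^{-r_J(W)}$ for large $n$. By Lemma \ref{transfer}, hypothesis \eqref{energy} thus holds for these weights whenever $k\le J$ and $a\ge e^{-r_J(W)}$.

Starting from $s=0$, apply Lemma \ref{DG} with $a=e^{-r}$ for the integers $0\le r<r_J(W)$. At step $r$ use the largest even $k$ with $r_k(W)\le r$, or $k=2$ if there is none. This time $r_{k+2}(W)-r_k(W)\lesssim\log k$, with no term $\gamma$. We reach a level
\[
s\lesssim\sum_{k\ge2}k^{-11/7}\log k\lesssim1
\]
at which $\mu_W(U>s)\le e^{-r_J(W)}$. The set $\{U>s\}$ is then $J$-small. This proves the upper bound in \eqref{main2}.

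\subsection{Lower Bound on Relaxation Time}
We adapt the test function of \cite[Section 6.2]{CS}. Let $x(\eta)$ be the fraction of minus spins in $[1:L]^2$, and put $f=\min(1,(4x-2)_+)$.

There are at least $cn^4$ rectangles covering three quarters of the box. Filling one with minus spins gives a state of $\Omega_4$ with $f=1$. Since $f(\emptyset)=0$, we get $\var_\pi(f)\gtrsim\eps^4$.

At each endpoint of an edge of height $4$, the set of minus spins is empty or is a rectangle of width or height $1$. It has at most $L\le L^2/2$ elements, so $E_2(f)=0$.

By Lemma \ref{edges} and \eqref{size}, there are at most $j^Cn^{j+1}$ edges of height $j+2$. Since $|\nabla f|\le4L^{-2}$, we get $E_j(f)\le j^C$ for $j\ge4$. Thus
\[
T_0\cD(f)\le\sum_{j\ge4}j^C\eps^j\lesssim\eps^4,
\]
and so $\trel(L)\gtrsim T_0$. By \eqref{tv}, $\tmix(L)\ge(\log2)\,\trel(L)$. Since $T_0\asymp L^3e^{2\beta}$, this completes the proof of Theorem \ref{main}. \qed

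\end{document}
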